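\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hone}{\mathscr{H}^1}
\newcommand{\Leb}{\mathscr{L}^d}
\newcommand{\cost}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sk}{sk}

\title[The Wasserstein-$\mathscr{H}^1$ problem at large length]{The Wasserstein-$\mathscr{H}^1$ problem at large length: sharp asymptotics and minimum spanning trees}
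\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the sharp asymptotics, as $L\to\infty$, of the least $p$-Wasserstein distance between a measure on $\R^d$ and a uniform measure on a connected set of length $L$. For $p<d-1$ the limit is an integral of the density. For $p>d-1$ the term of order $1/L$ is given by a weighted Steiner problem which depends only on the support. For $p=d-1$ the two contributions add up. In the plane we compute both of them, and we solve the relaxed Wasserstein-$\mathscr{H}^1$ problem exactly for finitely supported measures: if $p>1$ and the length penalization is small, the optimal networks are precisely the Euclidean minimum spanning trees.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Suppose that a probability measure $\varrho_0$ on $\R^d$, $d\ge2$, has to be drawn with a connected network, each portion of which carries mass in proportion to its length. How small can the error be, and which network achieves it? Chambolle, Duval and Machado~\cite{CDM} formulated this question as
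\begin{equation}\label{P}\tag{$P_\Lambda$}
\inf_{\Sigma}\ W_p^p(\varrho_0,\nu_\Sigma)+\Lambda\Hone(\Sigma),
\qquad \nu_\Sigma:=\frac{\Hone\mres\Sigma}{\Hone(\Sigma)}.
\end{equation}
Here $1\le p<\infty$, $W_p$ is the Wasserstein distance, and $\Sigma$ ranges over the \emph{continua} (nonempty compact connected sets) of positive finite length. Since mass may concentrate along minimizing sequences, they also introduced the relaxed problem
\begin{equation}\label{Pbar}\tag{$\overline P_\Lambda$}
\min_{\nu}\ W_p^p(\varrho_0,\nu)+\Lambda\mathcal L(\nu)
\end{equation}
over probability measures, where $\mathcal L(\nu)$ is the least $\alpha$ with $\alpha\nu\ge\Hone\mres\supp\nu$ if $\supp\nu$ is connected, and $+\infty$ otherwise.

It is proved in~\cite{CDM} that~\eqref{Pbar} has solutions, and that for small $\Lambda$ they solve~\eqref{P} when $\varrho_0$ does not charge $1$-rectifiable sets. Machado~\cite{Machado} showed that their supports are trees if $\varrho_0$ is finitely supported and, for $(d,p)\ne(2,1)$, if it is a compactly supported bounded density or a mixture of the two. These results do not say how good the approximation is, nor which tree is selected. The rate of convergence of the solutions to $\varrho_0$ as $\Lambda\to0$ was left open in~\cite{CDM}.

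We address both points through the best error at a given length,
\[
E(L):=\inf\{W_p^p(\varrho_0,\nu_\Sigma):\ \Sigma\text{ a continuum},\ \Hone(\Sigma)=L\}.
\]

\subsection{Contributions and the cut-and-reconnect argument}
Write $f$ for the density of the absolutely continuous part of $\varrho_0$, and set
\[
K:=\supp\varrho_0,\qquad n:=d-1,\qquad \kappa:=p/n.
\]
There are two sources of error. Where $f>0$, the strands of the network are at distance about $(Lf)^{-1/n}$ from each other, which produces a cost of order $L^{-\kappa}$. The network must also cross the gaps of $K$, and each unit of length there needs a mass $1/L$ brought from $K$. This produces a cost of order $1/L$, which leads us to define
\begin{equation}\label{eq.S}
\ell_K(\Gamma):=\int_{\Gamma\setminus K}\dist(y,K)^p\dd\Hone(y),\qquad
S_p(K):=\inf\{\ell_K(\Gamma):\ \Gamma\supset K\text{ a continuum}\}.
\end{equation}

\begin{theorem}\label{thm.main}
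There is a constant $\Theta=\Theta(d,p)\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] If $p<d-1$ and $\varrho_0$ has a finite moment of some order $q>dp/(d-1-p)$, then
\[
\lim_{L\to\infty}L^{\kappa}E(L)=\Theta\int f^{1-\kappa}\dd x.
\]
\item[(ii)] If $p=d-1$, $K$ is compact, and $f>0$ Lebesgue-a.e.\ on $K$ (for instance $|K|=0$), then
\[
\lim_{L\to\infty}L\,E(L)=\Theta|K|+S_p(K).
\]
\item[(iii)] If $p>d-1$ and $K$ is compact, then
\[
\lim_{L\to\infty}L\,E(L)=S_p(K).
\]
\item[(iv)] If $p>d-1$, $K$ is the closure of a bounded connected Lipschitz domain, and $f>0$ a.e.\ on $K$, then
\[
\lim_{L\to\infty}L^{\kappa}E(L)=\Theta\int_K f^{1-\kappa}\dd x\in(0,\infty].
\]
\end{enumerate}
For $p\ge d-1$ and compact $K$, the number $S_p(K)$ is finite, and it vanishes exactly when $K$ is connected.
\end{theorem}

No regularity of $f$ is assumed, and $\varrho_0$ may have a singular part in all four cases. Whenever the theorem gives $E(L)\sim cL^{-\beta}$ with $0<c<\infty$, all solutions $\nu_\Lambda$ of~\eqref{Pbar} satisfy, as $\Lambda\to0$,
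\begin{equation}\label{eq.rate}
\mathcal L(\nu_\Lambda)\sim\Big(\frac{\beta c}{\Lambda}\Big)^{\frac1{1+\beta}},\qquad
W_p^p(\varrho_0,\nu_\Lambda)\sim c\Big(\frac{\Lambda}{\beta c}\Big)^{\frac\beta{1+\beta}}.
\end{equation}

In the plane all the limits are explicit. Let $N_K(r)$ be the number of connected components of $\{\dist(\cdot,K)<r\}$. A \emph{minimum spanning tree} of a finite set $K$ is a shortest tree with vertex set $K$ and straight edges.

\begin{theorem}\label{thm.plane}
Let $d=2$ and $p\ge1$. For every nonempty compact set $K$,
\[
\Theta=\frac1{2^p(p+1)},\qquad S_p(K)=2\int_0^\infty r^p\,(N_K(r)-1)\dd r.
\]
If $K$ is finite, then $S_p(K)=\Theta\sum_e|e|^{p+1}$, the sum being over the edges of a minimum spanning tree of $K$.
\end{theorem}

For example, if $p=1$ and $\varrho_0$ is any positive density on two unit squares at distance $h>0$, then $E(L)\sim(2+h^2)/(4L)$. For finitely supported measures, the first case treated in~\cite{Machado}, we identify the solutions themselves.

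\begin{theorem}\label{thm.atomic}
Let $d=2$, $p>1$ and $\varrho_0=\sum_{i=1}^Na_i\delta_{x_i}$, with $N\ge2$ distinct points and $a_i>0$. For all sufficiently small $\Lambda>0$, the solutions of~\eqref{Pbar} are exactly the measures
\begin{equation}\label{eq.solution}
\frac1\alpha\Hone\mres T+\sum_{i=1}^N\Big(a_i-\frac1{2\alpha}\sum_{e\ni x_i}|e|\Big)\delta_{x_i},
\end{equation}
where $T$ is a minimum spanning tree of $K$, $e$ denotes its edges, and $\alpha=\sqrt{S_p(K)/\Lambda}$. In particular~\eqref{P} has no solution.
\end{theorem}

Thus the optimal network never branches outside the data, unlike a Steiner tree, although it is free to do so. The proofs consist of four steps.
\begin{enumerate}
\item \textbf{\underline{Cut and reconnect}:} Restricted to a small cube, a network is disconnected and partly fed from outside. We repair both defects at negligible cost, by discarding the short components and letting each long one pay for its own link to a sparse grid. This gives a lower bound with the same constant $\Theta$ as the upper bound.
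\item \textbf{\underline{Fill the space}:} We subdivide dyadically while there is enough mass. We use optimal patterns in the cubes where $\varrho_0$ is almost uniform, and a universal estimate in the others.
\item \textbf{\underline{Bridge the gaps}:} For $p\ge d-1$, all the small gaps of $K$ can be closed at once with small weighted length. This reduces~\eqref{eq.S} to finitely many links.
\item \textbf{\underline{Construct a better competitor for $S_p$}:} In the plane the weighted metric is flat in each Voronoi cell. If $p>1$ and a network branches outside $K$, we lower its weighted length by pushing one of its paths sideways.
\end{enumerate}

Theorem~\ref{thm.main} is in the tradition of Zador's theorem~\cite{GL}. Its closest predecessor is the result of Mosconi and Tilli~\cite{MT} for the average distance problem of~\cite{BOS}, in which the same planar constant appears; see~\cite{OKK,OBrien} for the topology of the minimizers of that problem. There the network need not carry any mass, so that crossing a gap is asymptotically free and no transition in $p$ occurs. Rates of approximation by curves, without sharp constants, were obtained in~\cite{CCKW,EGNS}. For points of equal weight, the role of the exponent $p=d$ is known~\cite{XB,Seeger}, and Quattrocchi~\cite{Quattrocchi} proved upper and lower bounds analogous to (i), with constants known to agree for $d\le2$. A gap between such constants also occurs in~\cite{BB,DSS}; Step (1) is what prevents it here.

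For $p=1$, Chu, Miller and Sheehy~\cite{CMS} proved that between two points of a finite set $K\subset\R^d$ there is an $\ell_K$-shortest \emph{path} which is polygonal with vertices in $K$. Theorem~\ref{thm.plane} is a counterpart for trees. Its proof is different, and for $p=1$ the statement fails in $\R^3$ (Remark~\ref{rem.sharp}).

We do not compute $\Theta$ or $S_p$ for $d\ge3$. Nor do we determine the order of $E(L)$ when $p>d-1$ and $K$ is connected, except when the integral in (iv) is finite.

\subsection{Structure of this manuscript}
Section~\ref{sec.prelim} collects the tools, including Step (3). Steps (1) and (2) are carried out in Section~\ref{sec.asymp}, which proves Theorem~\ref{thm.main}. Section~\ref{sec.plane} contains Step (4) and the proofs of Theorems~\ref{thm.plane} and~\ref{thm.atomic}. Unbounded supports, Lipschitz boundaries and~\eqref{eq.rate} are dealt with in Appendix~\ref{app}.

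\section{Preliminaries}\label{sec.prelim}
We denote the Lebesgue measure by $\Leb$ or $|\cdot|$. The \emph{skeleton} $\sk(Q)$ of a cube $Q$ is the union of its $k_d:=d2^{d-1}$ edges, and $3Q$ is the concentric cube with triple side.

\subsection{Continua}
A continuum $X$ has diameter at most $\Hone(X)$, and for $z\in X$,
\begin{equation}\label{eq.density}
\Hone(X\cap\overline B_r(z))\ge\min\{r,\Hone(X)\}.
\end{equation}
If $\omega_k$ is the volume of the unit ball of $\R^k$, then by~\cite[Lemma 4.2]{MT}
\begin{equation}\label{eq.tube}
|\{\dist(\cdot,X)\le r\}|\le\omega_nr^n\Hone(X)+\omega_dr^d.
\end{equation}
We use two topological facts from~\cite[Chapter V]{Nadler}. By the \emph{boundary bumping theorem}, each component of a proper closed subset $Y$ of a continuum $X$ meets the boundary of $Y$ in $X$. By the \emph{cut wire theorem}, if no component of a compact set $Y$ meets both of the closed sets $A_1,A_2$, then $Y$ is the disjoint union of compact sets $Y_1\supset Y\cap A_1$ and $Y_2\supset Y\cap A_2$.

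\subsection{Transportation plans onto networks}
\begin{definition}
An \emph{$L$-plan} for a finite measure $\mu$ is a pair $(\gamma,\Sigma)$, where $\Sigma$ is a continuum and $\gamma$ is a measure on $\R^d\times\Sigma$ whose first marginal is $\mu$ and whose second marginal is at least $L^{-1}\Hone\mres\Sigma$. Its cost is $\cost(\gamma):=\int|x-y|^p\dd\gamma$.
\end{definition}

The infimum of the costs of $L$-plans for $\varrho_0$ is $E(L)$. To see this, approximate the excess of the second marginal over $L^{-1}\Hone\mres\Sigma$ by finitely many atoms on $\Sigma$. Replace an atom of mass $m$ by $k$ segments of length $Lm/k$ issuing from it, in directions for which all overlaps are $\Hone$-negligible, and let $k\to\infty$. Consequently
\[
E(L)=\inf\{W_p^p(\varrho_0,\nu):\mathcal L(\nu)\le L\}.
\]
So $E$ is nonincreasing, and both~\eqref{P} and~\eqref{Pbar} have the value $\inf_L(E(L)+\Lambda L)$.

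The following rules are immediate from the definition.
\begin{enumerate}
\item[(R1)] A finite sum of $L$-plans is an $L$-plan if the union of their networks is connected.
\item[(R2)] The image of an $L$-plan under an $A$-Lipschitz map is an $AL$-plan, and the cost is multiplied by at most $A^p$.
\item[(R3)] If $(\gamma,\Sigma)$ is a $(1-t)L$-plan for $\mu$ and $0\le\sigma\le t\mu$, then $\big((1-\frac{\mathrm d\sigma}{\mathrm d\mu}(x))\gamma,\Sigma\big)$ is an $L$-plan for $\mu-\sigma$ with no greater cost.
\end{enumerate}
Rule (R3) frees the mass $\sigma$ to feed additional links.

The next estimate adapts the space-filling curve method for the travelling salesman problem, see~\cite{Steele}.

\begin{lemma}\label{lem.universal}
Let $\mu$ be a measure of mass $m$ on a closed cube $Q$ of side $r$, and let $z$ be a vertex of $Q$. For every $L>0$ there is an $L$-plan for $\mu$ with $z\in\Sigma\subset Q$ and
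\begin{equation}\label{eq.universal}
\cost(\gamma)\le
\begin{cases}
Cm^{1-\kappa}|Q|^\kappa L^{-\kappa},&p\le n,\\
Cr^{p+1}/L,&p\ge n,
\end{cases}
\qquad C=C(d,p).
\end{equation}
\end{lemma}
\begin{proof}
By H\"older's inequality for $p<n$, and since $|x-y|\le\sqrt d\,r$ for $p>n$, it suffices to treat $p=n$. By scaling let $r=1$. Take a surjection $H:[0,1]\to Q$ with $H(0)=z$ and $|H(s)-H(t)|\le C_0|s-t|^{1/d}$, see~\cite{Milne}. Approximating $\mu$ by atoms, lifting them and smearing the lifts, we find a measure $\tilde\mu$ on $[0,1]$ with bounded density and $W_n^n(\mu,H_\sharp\tilde\mu)\le1/L$. By the triangle inequality we may assume $\mu=H_\sharp\tilde\mu$.

Set $t_0=0$, and let $t_{j+1}$ be the first $t\in(t_j,1]$, if there is one, such that
\[
\tilde\mu([t_j,t])=C_0(t-t_j)^{1/d}/L.
\]
As the density is bounded, the left side is the smaller one when $t-t_j$ is below a fixed threshold. Hence the process stops at some $t_J$, and $\tilde\mu([t_J,1])\le C_0(1-t_J)^{1/d}/L$. Spread the mass of $[t_j,t_{j+1}]$ uniformly over the segment $[H(t_j),H(t_{j+1})]$, and send the mass of $[t_J,1]$ to $H(t_J)$. This is an $L$-plan. Each interval $I$ of the partition contributes at most $CL^{-1}|I|^{1/d}|I|^{n/d}=C|I|/L$ to its cost.
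\end{proof}

\subsection{The cell problem}
Let $e(R)$ be the infimum of the costs of $1$-plans for $\Leb\mres Q$, $Q=[0,R]^d$, with $\sk(Q)\subset\Sigma\subset Q$. It is finite when $R^n\ge k_d$. Tiling gives $e(kR)\le k^de(R)$ for integers $k\ge1$, and dilation gives $e(\lambda R)\le\lambda^{d+p}e(R)$ for $\lambda\ge1$. Therefore
\begin{equation}\label{eq.Theta}
\Theta:=\inf_{R>0}\frac{e(R)}{R^d}=\lim_{R\to\infty}\frac{e(R)}{R^d}<\infty.
\end{equation}
The cost of such a plan is at least $\int_Q\dist(x,\Sigma)^p\dd x$, and $\Hone(\Sigma)\le R^d$. So~\eqref{eq.tube} yields
\begin{equation}\label{eq.Thetalow}
\Theta\ge\int_0^\infty pr^{p-1}(1-\omega_nr^n)_+\dd r=\frac{n}{n+p}\,\omega_n^{-\kappa}>0.
\end{equation}

Given a cube $Q$ of side $r$ and $c>0$, to \emph{normalize at density $c$} is to dilate space by $(cL)^{1/n}$ and to multiply masses by $c^{-1}(cL)^{d/n}$. This turns $c\Leb$ into $\Leb$, $L$-plans into $1$-plans, $Q$ into a cube of side $\tilde R$, and a cost $\cost$ into $\tilde\cost$, where
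\begin{equation}\label{eq.normalize}
\tilde R=r(cL)^{1/n},\qquad \frac{\tilde\cost}{\tilde R^d}=\frac{L^\kappa\,\cost}{c^{1-\kappa}|Q|}.
\end{equation}

\subsection{Weighted length and connections}
Let $K$ be a nonempty compact set and $u:=\dist(\cdot,K)$. Let $\mathcal D_j$ be the family of closed dyadic cubes of side $2^{-j}$ that meet $K$, and
\[
G_j:=K\cup\bigcup_{i\ge j}\bigcup_{P\in\mathcal D_i}\sk(P).
\]

\begin{lemma}\label{lem.links}
Let $p\ge n$ and $\eta>0$.
\begin{enumerate}
\item[(a)] The set $G_j$ is compact, it has finitely many components, and $\ell_K(G_j)\to0$. Moreover $S_p(K)<\infty$, and $S_p(K)=0$ if and only if $K$ is connected.
\item[(b)] For large $j$, every finite subset of $G_j$ lies in a continuum $\Gamma$ of finite length with $\ell_K(\Gamma)\le S_p(K)+\eta$.
\item[(c)] There is $a>0$ such that $\ell_K(X\cap\{u\ge a\})\ge S_p(K)-\eta$ for every continuum $X$ with $\max_K\dist(\cdot,X)\le a$.
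\end{enumerate}
\end{lemma}
\begin{proof}
For $P\in\mathcal D_j$, the union of $K\cap P$ and the skeletons of the dyadic subcubes of $P$ meeting $K$ is compact. Any two of its points are joined in it by a rectifiable curve, because a dyadic cube shares a vertex with its parent. Hence $G_j$ is compact and has finitely many components $G^1,\dots,G^N$, each of which meets $K$ and is connected by rectifiable curves.

Let $y\in G_j$ with $2\sqrt d\,2^{-i}<u(y)\le4\sqrt d\,2^{-i}$. Then $y$ lies on the skeleton of a dyadic cube of side larger than $2^{-i}$, so $i>j$, and $y$ also lies on the skeleton of a dyadic cube of side $2^{-i}$. The latter is contained in $A_i:=\{\sqrt d\,2^{-i}<u\le5\sqrt d\,2^{-i}\}$. Counting these cubes by volume,
\[
\ell_K(G_j)\le C\sum_{i>j}2^{-i(p+1)}2^{id}|A_i|\le C2^{-j(p-n)}\big|\{0<u\le5\sqrt d\,2^{-j}\}\big|\longrightarrow0.
\]
Adding finitely many segments to $G_j$ shows that $S_p(K)<\infty$. If $K$ is connected, so is $G_j$, and $S_p(K)=0$. Otherwise $K$ splits into two compact sets at positive distance, and every continuum containing $K$ has a definite length at a definite distance from both. This proves (a).

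Fix $j$ with $\ell_K(G_j)<\eta/3$. Choose $a>0$ so that $2Na^{p+1}<\eta/3$ and the closed $a$-neighborhoods $U_i$ of the sets $K\cap G^i$ are disjoint. Let $X$ be as in (c) and $Y:=X\cap\{u\ge a\}$. For every partition of $\{1,\dots,N\}$ into nonempty sets $I,I'$, some component of $Y$ meets both $\bigcup_IU_i$ and $\bigcup_{I'}U_i$. Indeed, $X$ meets each $U_i$ and is contained in $Y\cup\bigcup_iU_i$, so otherwise the cut wire theorem would disconnect it. By induction, $G^1,\dots,G^N$ can be linked by at most $N-1$ components of $Y$ and $2N$ segments of length at most $a$ ending on $K$. These links have weighted length at most $\ell_K(Y)+\eta/3$. Their union with $G_j$ is admissible in~\eqref{eq.S}, which gives (c).

For (b), take $X\supset K$ with $\ell_K(X)\le S_p(K)+\eta/3$. The links have finite length, since $u\ge a$ on $Y$. Join their endpoints and the given finite set by finitely many rectifiable curves in $G_j$.
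\end{proof}

\section{Sharp asymptotics}\label{sec.asymp}

\subsection{Cutting and reconnecting}
We start with Step (1). The next lemma shows that exchanging mass and connectivity through the boundary of a large cube does not lower the constant~\eqref{eq.Theta}.

\begin{lemma}\label{lem.cut}
For all $\eta,B>0$ there is $\delta>0$ with the following property. Let $Q$ be a closed cube of side $R\ge1/\delta$, and let $(\gamma,\Sigma)$ be a $1$-plan for a measure $\mu$ such that
\begin{equation}\label{eq.cuthyp}
|\mu-\Leb|(3Q)\le\delta R^d,\qquad \int_{\{x\in Q\text{ or }y\in Q\}}|x-y|^p\dd\gamma\le BR^d.
\end{equation}
Then $\cost(\gamma\mres(Q\times Q))\ge(\Theta-\eta)R^d$.
\end{lemma}
\begin{proof}
It suffices to consider a sequence satisfying the assumptions with $\delta\to0$, and to prove that $\liminf R^{-d}\cost(\gamma\mres(Q\times Q))\ge\Theta$. We omit the index. Let $\nu$ be the restriction to $Q$ of the second marginal of $\gamma$.

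\emph{Truncation.} Call a sequence of sets $A\subset Q$ \emph{thin} if, for each fixed $M$, the closed $M$-neighborhood $A^M$ has volume $o(R^d)$. In that case $\mu(A)=o(R^d)$. Also $\nu(A)=o(R^d)$, because $\nu(A)\le\mu(A^M)+BM^{-p}R^d$ for every $M$, and eventually $A^M\subset3Q$. If exactly one of $x,y$ is in $Q$, then either $|x-y|>M$ or that point is in the thin set $Q\cap(\partial Q)^M$. So such pairs have $\gamma$-measure $o(R^d)$. Define
\[
\gamma_0:=\frac{\mathrm d(\mu\wedge\Leb)}{\mathrm d\mu}(x)\ \gamma\mres(Q\times Q).
\]
Its marginals satisfy $\mu_0\le\Leb\mres Q$ and $\nu_0\le\nu$, and both differences have mass $o(R^d)$.

\emph{The new network.} Fix $t\in(0,1/4)$, put $\rho:=(k_d/t)^{1/n}$, and fix $s\ge\rho$. Divide $Q$ into congruent closed cubic cells of side between $s$ and $2s$, and let $G$ be the union of their skeletons. A cell $P$ is \emph{bad} if it meets $\partial Q$ or if $(\nu-\nu_0)(P)>t|P|$. There are $o(R^d)$ bad cells. Let $U$ be the union of the other cells. Let $A$ be the union of the bad cells, together with one point of $\Sigma$ in the case $\Sigma\subset U$. Then $A$ is thin, and every component of $\Sigma\cap U$ meets $A$ by the boundary bumping theorem.

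Put $M:=2\sqrt d\,s/t$. Let $\Sigma_1,\dots,\Sigma_m$ be the components of $\Sigma\cap U$ of length at least $M$. All other components lie in $A^M$. Choose $z_i\in\Sigma_i\cap A$ and a segment $e_i$ from $z_i$ to $G$ of length at most $2\sqrt d\,s=tM$. Then
\[
\Sigma':=G\cup\bigcup_{i=1}^m(\Sigma_i\cup e_i)
\]
is a continuum with $\sk(Q)\subset\Sigma'\subset Q$.

\emph{The new plan.} We start from $(1-2t)\gamma_0$, which leaves two portions $t\Leb\mres Q$ at our disposal, and perform four operations.

First, we use one portion to supply the measure $(1-2t)(\nu-\nu_0)\mres U$, cell by cell. This is possible by the definition of bad cells, and it costs $o(R^d)$. The second marginal is now at most $\nu$, and it equals $(1-2t)\nu$ on $U$.

Second, we redirect a fraction $t$ of the mass arriving in $\Sigma_i\cap\overline B_M(z_i)$ uniformly onto $e_i$. By~\eqref{eq.density}, the mass redirected is at least $t(1-2t)M\ge(1-2t)\Hone(e_i)$. We also redirect the mass that was arriving outside $\bigcup_i\Sigma_i$ to a nearest point of $G$. Only mass arriving in the thin set $Q\cap A^M$ is affected, and its destination moves by a bounded distance. By Minkowski's inequality and $\cost(\gamma_0)\le BR^d$, the cost so far is at most $(1-2t)\cost(\gamma_0)+o(R^d)$. All destinations are now in $\Sigma'$, so that
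\begin{equation}\label{eq.distnew}
\int\dist(x,\Sigma')^p\dd\mu_0\le\cost(\gamma_0)+o(R^d).
\end{equation}

Third, we use the other portion to supply $G$. For each cell and each of its $k_d$ edges, we project onto the edge the measure $(t/k_d)\Leb$, restricted to the points of the cell at $\ell^\infty$-distance at most $\rho$ from that edge. This gives density one on the edge. The total cost is at most $C\rho^ps^{-n}R^d$.

Fourth, we send the unused part of $\Leb\mres Q$ to nearest points of $\Sigma'$. This part is at most $2t\mu_0+(\Leb\mres Q-\mu_0)$, and $\dist(\cdot,\Sigma')\le2\sqrt d\,s$ on $Q$. By~\eqref{eq.distnew}, it costs at most $2t\cost(\gamma_0)+o(R^d)$.

We have transported $\Leb\mres Q$ to a measure on $\Sigma'$ which is at least $(1-3t)\Hone\mres\Sigma'$. This is a $(1-3t)^{-1}$-plan, so~\eqref{eq.Theta} and~\eqref{eq.normalize} give
\[
(1-3t)^\kappa\,\Theta\le R^{-d}\cost(\gamma_0)+C\rho^ps^{-n}+o(1).
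\]
We pass to the limit along the sequence, then let $s\to\infty$, and finally $t\to0$.
\end{proof}

The resulting lower bound involves only short displacements. This will allow us to add the cost of the bridges to it.

\begin{proposition}\label{prop.lower}
Let $(\gamma_L,\Sigma_L)$ be $L$-plans for $\varrho_0$ with $\cost(\gamma_L)=O(L^{-\kappa})$ along a sequence $L\to\infty$. Then, for every $a>0$,
\[
\liminf L^\kappa\int_{\{|x-y|<a\}}|x-y|^p\dd\gamma_L\ge\Theta\int_{\{f>0\}}f^{1-\kappa}\dd x.
\]
\end{proposition}
\begin{proof}
Fix a bounded Borel set $A$ on which $1/b\le f\le b$. Fix $\eta\in(0,\Theta)$ and $B>0$, take $\delta$ from Lemma~\ref{lem.cut}, and put $R:=b^{1/n}/\delta$. Tile $\R^d$ with cubes of side $RL^{-1/n}$ whose faces are negligible for both marginals of $\gamma_L$. For $x\in A$, let $Q(x)$ be the cube containing $x$, and normalize at density $f(x)$. The normalized side is at least $1/\delta$.

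By the differentiation theorem for measures, the first condition in~\eqref{eq.cuthyp} holds for a.e.\ $x\in A$ once $L$ is large. By~\eqref{eq.normalize} and Markov's inequality, the second one fails on a set of volume at most $C_b/B$, with $C_b$ independent of $B$ and $L$. Where both hold, Lemma~\ref{lem.cut} gives
\[
(\Theta-\eta)f(x)^{1-\kappa}\le L^\kappa\,\frac{\cost\big(\gamma_L\mres(Q(x)\times Q(x))\big)}{|Q(x)|}.
\]
We integrate over these $x$. Since the cubes eventually have diameter less than $a$, the lower limit in the statement is at least $(\Theta-\eta)(\int_Af^{1-\kappa}-C_b'/B)$. Let $B\to\infty$ and $\eta\to0$, and let $A$ increase to $\{f>0\}$.
\end{proof}

\subsection{The upper bound in a cube}
We turn to Step (2).

\begin{proposition}\label{prop.upper}
Let $\mu\ne0$ be a finite measure on a closed cube $P$, let $f$ be the density of its absolutely continuous part, and let $Z:=P\cap\{f=0\}$. If $p>n$, assume that $|Z|=0$ and $\int_Pf^{1-\kappa}<\infty$. For large $L$ there are $L$-plans for $\mu$ with $\sk(P)\subset\Sigma_L\subset P$ and
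\[
\limsup_{L\to\infty}L^\kappa\cost(\gamma_L)\le\Theta\int_{P\setminus Z}f^{1-\kappa}\dd x+C(d,p)\,\mu(P)^{1-\kappa}|Z|^\kappa.
\]
\end{proposition}
\begin{proof}
Fix $\eta>0$, and $R$ such that $R^n\ge k_d$ and $e(\tilde R)<(\Theta+\eta)\tilde R^d$ for all $\tilde R\ge R$. We assign the faces of the dyadic subcubes of $P$ so that the children of a cube partition it. A cube $Q$ of side $r$ is \emph{heavy} if $\mu(Q)\ge R^nr/L$, and \emph{light} otherwise. For large $L$, $P$ is heavy. Starting from $P$, we split a cube whenever its side exceeds $L^{-2}$ and all its children are heavy. This ends with a finite partition into heavy cubes. By induction on the splittings, the union of their skeletons is connected and contains $\sk(P)$. By (R1), it is enough to build in each final cube $Q$ an $L$-plan whose network contains $\sk(Q)$.

Call a final cube \emph{regular} if it has a light child and $|\mu-c\Leb|(Q)\le\delta c|Q|$, where $c:=\mu(Q)/|Q|$ and $\delta<2^{-d-1}$ is chosen below. The light child then has mass at least $2^{-d-1}c|Q|$. Hence the side of $Q$ normalized at density $c$ lies in $[R,4R]$, and
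\[
W_p^p(\mu\mres Q,c\Leb\mres Q)\le(\sqrt d\,r)^p\delta c|Q|\le(4\sqrt d\,R)^p\delta\,c^{1-\kappa}|Q|L^{-\kappa}.
\]
By~\eqref{eq.normalize}, $c\Leb\mres Q$ has a suitable $L$-plan of cost at most $(\Theta+\eta)c^{1-\kappa}|Q|L^{-\kappa}$. Moreover $|f-c|\le\sqrt\delta\,c$ on a fraction at least $1-\sqrt\delta$ of $Q$. So, if $\delta=\delta(R,\eta)$ is small, the triangle inequality gives an $L$-plan for $\mu\mres Q$ of cost at most
\[
(\Theta+2\eta)L^{-\kappa}\int_{Q\setminus Z}f^{1-\kappa}\dd x.
\]

Let $I_L$ be the union of the irregular final cubes. Let $Z'$ be the union of $Z$ and of the dyadic cubes having a $\mu$-negligible child. Considering the maximal such cubes, we see that $|Z'|\le(1+2^d)|Z|$. For $x\notin Z'$, each dyadic cube containing $x$ is eventually split, so the final cube containing $x$ shrinks to $x$. For a.e.\ such $x$ we have $c\to f(x)>0$ and $|\mu-c\Leb|(Q)/|Q|\to0$. The side is at least $R(cL)^{-1/n}$, which eventually exceeds $L^{-2}$, and then $Q$ has a light child. Hence $\limsup|I_L|\le(1+2^d)|Z|$.

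In an irregular cube we supply the skeleton with a mass $k_dr/L\le\mu(Q)$, at cost $Cr^{p+1}/L$, and apply Lemma~\ref{lem.universal} to the rest. The total obeys~\eqref{eq.universal} with $m=\mu(Q)$. If $p\le n$, H\"older's inequality bounds the sum over these cubes by $C\mu(P)^{1-\kappa}|I_L|^\kappa L^{-\kappa}$. If $p>n$, the cubes of side at most $L^{-2}$ cost $O(L^{-2p})=o(L^{-\kappa})$ altogether. Any other has a light child $Q'$, and Jensen's inequality gives
\[
\int_{Q'}f^{1-\kappa}\dd x\ge|Q'|\Big(\frac{R^n}{(r/2)^nL}\Big)^{1-\kappa}=c_R\,L^{\kappa}\,\frac{r^{p+1}}L,\qquad c_R>0.
\]
These cubes thus cost at most $C_RL^{-\kappa}\int_{I_L}f^{1-\kappa}=o(L^{-\kappa})$. A diagonal argument in $\eta$ concludes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}
The last assertion of the theorem is Lemma~\ref{lem.links}(a).

\emph{Lower bounds.} We may work along a sequence of $L$-plans whose rescaled costs are bounded. Then (i) and (iv) follow from Proposition~\ref{prop.lower}. For (ii) and (iii), fix $\eta>0$ and take $a$ from Lemma~\ref{lem.links}(c). The costs tend to zero and $\inf_{x\in K}\varrho_0(B_{a/2}(x))>0$, so eventually $\max_K\dist(\cdot,\Sigma_L)\le a$. Since $|x-y|\ge u(y)$ for $\gamma_L$-a.e.\ $(x,y)$,
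\[
L\int_{\{|x-y|\ge a\}}|x-y|^p\dd\gamma_L\ge\ell_K(\Sigma_L\cap\{u\ge a\})\ge S_p(K)-\eta.
\]
This gives (iii). Adding Proposition~\ref{prop.lower} with $\kappa=1$ gives (ii).

\emph{Upper bounds.} We treat (i)--(iii) for compact $K$, and the remaining cases in Appendix~\ref{app}. Fix a large $j$ and write $\varrho_0=\sum_{P\in\mathcal D_j}\mu_P$, with $\mu_P$ concentrated on $P$. Let $\Gamma$ be a continuum of finite length containing a vertex of each $P\in\mathcal D_j$. If $p\ge n$, we require $\ell_K(\Gamma)\le S_p(K)+\eta$, using Lemma~\ref{lem.links}(b).

Fix $a>0$. For $y\in\Gamma$ let $m_y$ be the restriction of $\varrho_0$ to $B_{u(y)+a}(y)$, normalized to mass one. The masses of these balls are bounded below. Hence the first marginal $\sigma$ of
\[
\gamma':=\frac1L\int_\Gamma m_y\otimes\delta_y\dd\Hone(y)
\]
satisfies $\sigma\le(c/L)\varrho_0$, with $c$ independent of $L$. Take $(L-c)$-plans $\gamma_P$ for the nonzero $\mu_P$, with networks containing the chosen vertices. Withdraw $\sigma$ from them by (R3), and add $\gamma'$. We obtain
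\begin{equation}\label{eq.assemble}
E(L)\le\sum_P\cost(\gamma_P)+\frac1L\int_\Gamma(u+a)^p\dd\Hone.
\end{equation}
We now let $L\to\infty$, $a\to0$, $j\to\infty$ and $\eta\to0$, in this order.

For (iii), Lemma~\ref{lem.universal} bounds the sum in~\eqref{eq.assemble} by $C_K2^{-j(p-n)}/(L-c)$, and we are done. For (i) and (ii), Proposition~\ref{prop.upper} gives
\[
\limsup_{L\to\infty}L^\kappa\sum_P\cost(\gamma_P)\le\Theta\int_{\{f>0\}}f^{1-\kappa}\dd x+C\sum_P\mu_P(P)^{1-\kappa}|P\cap\{f=0\}|^\kappa,
\]
and it remains to show that the last sum vanishes as $j\to\infty$. In case (ii), its upper limit is at most $|K\cap\{f=0\}|=0$. In case (i), let $Q_0$ be a cube containing all the cubes involved. The measures $\varrho_0$ and $\Leb\mres(Q_0\cap\{f=0\})$ are mutually singular, so up to a mass $\varepsilon$ each they are carried by two disjoint compact sets. For large $j$ no cube meets both sets, and H\"older's inequality bounds the sum by $\varepsilon^{1-\kappa}|Q_0|^\kappa+\varepsilon^\kappa$. Since $1/L=o(L^{-\kappa})$ in this case, the proof is complete.\qed

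\section{Absence of Steiner points in the plane}\label{sec.plane}
We identify $\R^2$ with $\mathbb C$, write $\tau^\perp:=i\tau$, and put $\theta:=2^{-p}/(p+1)$. A segment $e$ with endpoints in $K$ satisfies
\begin{equation}\label{eq.edge}
\ell_K(e)\le2\int_0^{|e|/2}r^p\dd r=\theta|e|^{p+1}.
\end{equation}
Step (4) is the following statement, which we prove in the next two subsections.

\begin{proposition}\label{prop.mst}
Let $K\subset\R^2$ be finite and $p>1$. The minimizers in~\eqref{eq.S} are exactly the minimum spanning trees of $K$, and $S_p(K)=\theta\sum_e|e|^{p+1}$.
\end{proposition}

\subsection{Minimizers are made of flat pieces}
Put $w:=u^p$. The length element $w|\mathrm dy|$ makes the plane a proper geodesic space with the usual topology, and its one-dimensional Hausdorff measure is $\ell_K$. A continuum of finite length in this space is arcwise connected~\cite[Theorem 4.4.7]{AT}. If it contains $K$, it therefore contains a finite tree of arcs through $K$, with leaves in $K$ and at most $\#K-2$ branch points. Minimizing over the combinatorial types and the positions of the branch points, we see that~\eqref{eq.S} has a minimizer. Every minimizer $\Gamma$ is such a tree, and its arcs without branch points are shortest paths.

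Let $T$ be the closure of a component of $\Gamma\setminus K$. It is a tree whose leaves are the points of $T\cap K$. Near a leaf $x$ it is a segment, since the radial segment is the only shortest path from $x$ to a nearby point.

Let $x(y)$ be a Borel choice of a nearest point of $K$ to $y$, and let $\tau$ be the unit tangent of $T$. Let $V:T\to\R^2$ be Lipschitz in arclength and zero near the leaves. The image of $T$ under $\mathrm{id}+tV$ has weighted length at most
\begin{equation}\label{eq.frozen}
\int_Tw(y+tV)\,|\tau+tV'|\dd\Hone\le\Psi(t):=\int_T|y+tV-x(y)|^p\,|\tau+tV'|\dd\Hone.
\end{equation}
The function $\Psi$ is smooth near $0$ and $\Psi(0)=\ell_K(T)$, so $\Psi'(0)=0$. Thus $(w\tau)'=pu^{p-2}(y-x(y))$ along each arc, and the arcs are $C^{1,1}$ up to the branch points. As $w$ is continuous and positive there, two arcs meeting at less than $120^\circ$ could be shortened by the usual tripod replacement. So the branch points are triple, with angles of $120^\circ$. In particular, at every point of $T\setminus K$ the outgoing unit tangents sum to zero.

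For $s\notin K$, let $\mathcal G(s)$ be the set of the vectors $p(s-x)/u(s)^2$, where $x$ ranges over the nearest points of $K$ to $s$. Then
\begin{equation}\label{eq.w}
w(s+y)=w(s)\Big(1+\min_{g\in\mathcal G(s)}g\cdot y\Big)+O(|y|^2).
\end{equation}

\begin{lemma}\label{lem.transversal}
If $\tau$ is an outgoing tangent at $s\in T\setminus K$, then $g\mapsto g\cdot\tau$ has a unique minimizer in $\mathcal G(s)$.
\end{lemma}
\begin{proof}
Suppose that $g_+\ne g_-$ are minimizers, so that $g_+-g_-$ is parallel to $\tau^\perp$. Take $V=\tau^\perp$ near $s$ in~\eqref{eq.frozen}, fix $A>0$, and let $t\downarrow0$. Consider the points $y=s+\sigma\tau+O(t^2)$ of the arc, with arclength $\sigma\in[0,At]$. By~\eqref{eq.w} and convexity,
\begin{gather*}
w(y+tV)+w(y-tV)\le2w(y)-t\,w(s)|g_+-g_-|+O(t^2),\\
2w(y)\le|y+tV-x(y)|^p+|y-tV-x(y)|^p.
\end{gather*}
Adding the costs of the competitors for $t$ and $-t$, we get
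\[
2\Psi(0)\le\Psi(t)+\Psi(-t)-At^2w(s)|g_+-g_-|+O(t^3).
\]
Hence $\Psi''(0)\ge A\,w(s)|g_+-g_-|$ for every $A$, which is absurd.
\end{proof}

By Lemma~\ref{lem.transversal}, each arc leaving $s$ stays for a while in the interior of one Voronoi cell of $K$. By compactness, only finitely many points of $T$ have several nearest points in $K$. We call them, together with the branch points of $T$, the \emph{nodes}. They cut $T$ into \emph{pieces}, each lying in the Voronoi cell of one point $x\in K$. At an end $s\notin K$ of a piece, with outgoing tangent $\tau$, the vector $p(s-x)/u(s)^2$ is the minimizer from Lemma~\ref{lem.transversal}. We call it the \emph{gradient} of that end.

In the cell of $x$ we have $w|\mathrm dy|=|\mathrm dZ|$, where $Z(y):=(y-x)^{p+1}/(p+1)$. So a branch of $Z$ along the piece maps it onto a straight segment. The pieces ending at a leaf are radial segments, which we call \emph{legs}.

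\subsection{Better competitor and proof of Proposition~\ref{prop.mst}}
We show that $T$ has at most one node. All expansions below are for $t\downarrow0$.

\emph{Moving a piece.} Consider an end $s\notin K$ of a piece, with outgoing tangent $\tau$ and gradient $g$. Move it to $s+tV$, where $V=a\tau+b\tau^\perp$, and call $h:=w(s)b$ its \emph{shift}. Leaves are never moved and have shift zero. Since $Z''(s)/Z'(s)=\bar g$, the end of the segment in the $Z$-plane moves by
\[
w(s)\,\bar\tau\,\big(tV+\tfrac12t^2\bar gV^2\big)+O(t^3),
\]
in the frame where the segment leaves this end along the positive real axis. Join the new ends by a straight segment in the $Z$-plane and pull it back. As $w\le|\cdot-x|^p$ everywhere, the weighted length $\lambda$ of the piece increases by at most
\begin{equation}\label{eq.piece}
t^2\frac{(h+h')^2}{2\lambda}-\sum_{\text{ends}}w(s)\big[t\,\tau\cdot V+t^2q(g,\tau,V)\big]+O(t^3).
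\end{equation}
Here $h,h'$ are the two shifts, and
\[
q(g,\tau,V):=\tfrac12\operatorname{Re}(\bar g\bar\tau V^2)=(g\cdot V)(\tau\cdot V)-\tfrac12(g\cdot\tau)|V|^2
\]
is linear in $g$ and in $\tau$. We call the first term of~\eqref{eq.piece} the \emph{bending term}.

\emph{Moving a node.} Let the ends at a node $s$ have tangents $\tau_j$ and gradients $g_j$. Move the node to $s+tV$, write $V=a_j\tau_j+b_j\tau_j^\perp$, and fix $g\in\mathcal G(s)$. Choose $a_j^*\ge a_j$ and set $V_j:=a_j^*\tau_j+b_j\tau_j^\perp$. We move the $j$-th end to $s+tV_j$ and join it to $s+tV$ by a segment. The shift is $w(s)b_j$, whatever $a_j^*$ is. By~\eqref{eq.w}, the added segment has weighted length at most
\[
w(s)\big[t\,\tau_j\cdot(V_j-V)+t^2\big(q(g,\tau_j,V_j)-q(g,\tau_j,V)\big)\big]+O(t^3).
\]
Add this to the term of the $j$-th end in~\eqref{eq.piece}, and sum over $j$. The terms containing $V$ cancel, because $\sum_j\tau_j=0$. So the node contributes at most
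\begin{equation}\label{eq.node}
-t^2w(s)\sum_jq_j+O(t^3),\qquad q_j:=q(g_j-g,\tau_j,V_j).
\end{equation}
Recall that $(g_j-g)\cdot\tau_j\le0$. We use two choices of $a_j^*$.
\begin{enumerate}
\item[(A)] If $g$ minimizes $g\cdot V$ in $\mathcal G(s)$, the choice $a_j^*=\max\{a_j,0\}$ gives $q_j\ge0$. Indeed, either $\tau_j\cdot V_j=0$, or $V_j=V$ and both $(g_j-g)\cdot V$ and $\tau_j\cdot V$ are nonnegative.
\item[(B)] Suppose that the $j$-th piece is a leg and $g\ne g_j$. With $u=u(s)$, we have $g_j=-\frac pu\tau_j$ and $g=\frac pu(\xi\tau_j+\zeta\tau_j^\perp)$, where $\xi^2+\zeta^2=1$ and $\xi>-1$. Define $a_j^*:=-b_j\zeta/(1+\xi)$, so that $(g_j-g)\cdot V_j=0$. This choice is allowed if $(g_j-g)\cdot V\ge0$, and it gives
\[
q_j=\frac p{2u}(1+\xi)\,b_j^2\Big(1+\frac{\zeta^2}{(1+\xi)^2}\Big)=\frac pu\,b_j^2.
\]
The leg has $\lambda=w(s)u/(p+1)$. Its bending term and its term in~\eqref{eq.node} therefore add up to
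\begin{equation}\label{eq.gain}
t^2w(s)\frac{b_j^2}u\Big(\frac{p+1}2-p\Big)=-t^2\,\frac{p-1}{2u}\,w(s)\,b_j^2.
\end{equation}
\end{enumerate}

\emph{Moving a path.} Suppose that $T$ has at least two nodes. Removing the legs leaves a tree with at least two extremal nodes. At each of these, all pieces but one are legs. Consider the path between two extremal nodes. Give each of its pieces the shift $1$ at its initial end and $-1$ at its final end, so that its bending term vanishes. Nodes off the path are not moved.

At an intermediate node, prescribe the shift $0$ for the third piece, if there is one. The prescribed shifts sum to zero, and $\sum_j\tau_j^\perp=0$ is the only linear relation among the normals. So they are realized by some $V$. With choice (A), the node contributes at most $O(t^3)$.

At an extremal node of degree two, let the leg have index $1$ and take $g=g_2$. The set $\mathcal G(s)$ has at least two elements, all of the same norm, and $g_1$ is the strict maximizer of the scalar product with $\tau_2=-\tau_1$. Thus $g\ne g_1$. Choose $V$ with the prescribed normal component and $(g_1-g)\cdot V=0$, and take $V_1=V_2=V$. Then $q_2=0$, and the leg contributes~\eqref{eq.gain} with $b_1\ne0$.

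At an extremal node of degree three, let the legs have indices $1,2$. The numbers $\tau_1\cdot\tau_3^\perp$ and $\tau_2\cdot\tau_3^\perp$ have opposite signs. After exchanging the legs if necessary, the prescribed shift of the third piece is realized by $V=c\tau_2$ with $c>0$. Then $g:=g_2=-\frac pu\tau_2$ minimizes $g\cdot V$. We use (A) for $j=2,3$ and (B) for $j=1$. The second leg has shift zero, and the first one contributes~\eqref{eq.gain} with $b_1\ne0$.

The modified network is still a continuum containing $K$. Since $p>1$, its weighted length is at most $\ell_K(\Gamma)-c't^2+O(t^3)$ for some $c'>0$, a contradiction.

\emph{Conclusion.} A piece contains at most one point of $K$, so $T$ has exactly one node $s$, and all its pieces are legs of length $u=u(s)$. If there are three, the leaves form an equilateral triangle of side $\sqrt3\,u$. By~\eqref{eq.edge}, two of its sides cost at most
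\[
4\Big(\frac{\sqrt3}2\Big)^{p+1}\frac{u^{p+1}}{p+1}<3\,\frac{u^{p+1}}{p+1}=\ell_K(T),
\]
which is impossible. Hence $T$ is a segment between two points of $K$, with equality in~\eqref{eq.edge}.

It follows that $\Gamma$ is a spanning tree of $K$ and $\ell_K(\Gamma)=\theta\sum_e|e|^{p+1}$. By~\eqref{eq.edge}, it minimizes this sum among spanning trees, and any other minimizer of the sum solves~\eqref{eq.S}. By Kruskal's algorithm, the optimal spanning trees depend only on the ordering of the edge weights. They are therefore the minimum spanning trees.\qed

\begin{remark}\label{rem.sharp}
For $p=1$, the tripod of an equilateral triangle ties with two of its sides, so the description of the minimizers needs $p>1$. For $p=1$ and the vertices of a unit regular tetrahedron in $\R^3$, the star from the center and the spanning trees all have weighted length $3/4$. The star has angles below $120^\circ$ and can be strictly improved. So in this case even the formula for $S_1$ fails.
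\end{remark}

\subsection{Explicit constants and exact solutions}
\begin{proof}[Proof of Theorem~\ref{thm.plane}]
By~\eqref{eq.Thetalow}, $\Theta\ge\theta$. Conversely, let $Q=[0,R]^2$ with $R$ an integer. Let $\Sigma$ consist of the bottom side $I$ of $3Q$ and the vertical segments crossing $3Q$ at half-integer abscissae. Project $\mathscr L^2\mres3Q$ horizontally to the nearest vertical segment, and leave $\Hone\mres I$ in place. This is a $1$-plan whose cost in $Q\times Q$ is $\theta R^2$. Lemma~\ref{lem.cut} gives $\Theta\le\theta$ as $R\to\infty$.

For finite $K$ the formula $S_p(K)=\theta\sum_e|e|^{p+1}$ extends to $p=1$. The upper bound is~\eqref{eq.edge}. For the lower bound, fix a competitor of finite cost and let $p\downarrow1$, using dominated convergence. By Kruskal's algorithm, a minimum spanning tree has exactly $N_K(r)-1$ edges of length at least $2r$. Hence the two expressions for $S_p(K)$ agree when $K$ is finite.

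Now let $K$ be compact. Fix $j$, and let $2r_0$ be smaller than the distances between the components of $G_j$. The components of $\{u<r_0\}$ divide $K$ into finitely many compact classes, each contained in one component of $G_j$. Connect these classes by shortest segments, following Kruskal's algorithm. For every $r$, at most $N_K(r)-1$ of the segments have length at least $2r$. By~\eqref{eq.edge},
\[
S_p(K)\le\ell_K(G_j)+2\int_0^\infty r^p(N_K(r)-1)\dd r,
\]
and $\ell_K(G_j)\to0$ by Lemma~\ref{lem.links}(a).

For the reverse inequality fix $r_0,\eta>0$ and a finite $r_0$-dense set $F_0\subset K$. By Lemma~\ref{lem.links}(b), there is a continuum $\Gamma\supset F_0$ of finite length with $\ell_K(\Gamma)\le S_p(K)+\eta$. Let $F$ be finite with $F_0\subset F\subset K$, and take a minimum spanning tree of $F$. Its edges shorter than $2r_0$ join every point of $F$ to $F_0$. Together with $\Gamma$, they form a competitor for $S_p(F)$. Subtracting their cost from the formula for finite sets, we get
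\[
\ell_F(\Gamma)\ge\theta\sum_{|e|\ge2r_0}|e|^{p+1}\ge2\int_{r_0}^\infty r^p(N_F(r)-1)\dd r\ge2\int_{r_0}^\infty r^p(N_K(r)-1)\dd r.
\]
The last step holds because $F$ meets every component of $\{u<r\}$ for $r\ge r_0$. As $F\to K$ in the Hausdorff distance, $\ell_F(\Gamma)\to\ell_K(\Gamma)$. It remains to let $r_0,\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.atomic}]
Write $S:=S_p(K)>0$. For every large $\alpha$, formula~\eqref{eq.solution} defines a probability measure with $\mathcal L\le\alpha$. Feeding each half of an edge from its endpoint costs $S/\alpha$, so $E(\alpha)\le S/\alpha$.

We claim that, for large $\alpha$, every $\alpha$-plan $(\gamma,\Sigma)$ with $\cost(\gamma)\le S/\alpha$ has $K\subset\Sigma$. Write $\gamma=\sum_i\delta_{x_i}\otimes\nu_i$, and fix $r_0$ so that the balls $\overline B_{r_0}(x_i)$ are disjoint. If $x_i\notin\Sigma$, there is $r_i\in(0,r_0]$ with
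\begin{equation}\label{eq.ri}
\alpha\int_{\overline B_{r_i}(x_i)}|x_i-y|^p\dd\nu_i>8r_i^{p+1}.
\end{equation}
Otherwise, summing over dyadic annuli would give $\nu_i(\overline B_{r_0}(x_i))\le2^{p+4}r_0/\alpha$. The mass of $\nu_i$ outside this ball is at most $Sr_0^{-p}/\alpha$, so its total mass would be less than $a_i$ for large $\alpha$.

For every $x_i\notin\Sigma$, replace $\Sigma\cap\overline B_{r_i}(x_i)$ by the circle $\partial B_{r_i}(x_i)$ and one radius. The result $\Gamma$ is a continuum containing $K$, as one sees by projecting radially onto the circles. Each added part has weighted length less than $8r_i^{p+1}$. The weighted length of $\Sigma$ outside the balls is at most $\alpha$ times the cost of the mass arriving there. If at least one replacement was made, \eqref{eq.ri} gives $\ell_K(\Gamma)<\alpha\cost(\gamma)\le S$, which is impossible. This proves the claim.

If $\nu$ is the second marginal of such a plan, then
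\[
S\ge\alpha\,\cost(\gamma)\ge\alpha\int u^p\dd\nu\ge\ell_K(\Sigma)\ge S.
\]
Thus $E(\alpha)=S/\alpha$, and $\Sigma$ is a minimum spanning tree by Proposition~\ref{prop.mst}. Equality also forces $\nu-\alpha^{-1}\Hone\mres\Sigma$ to be carried by $K$, and $\nu$-a.e.\ point to be fed from a nearest atom. The closed disc having an edge of a minimum spanning tree as diameter contains no other point of $K$. So on each open half of an edge the only nearest atom is the endpoint, and $\nu$ has the form~\eqref{eq.solution}.

Finally, $E$ is positive and nonincreasing, and the value of~\eqref{Pbar} tends to zero with $\Lambda$. Hence for small $\Lambda$ every solution has a large $\alpha=\mathcal L(\nu)$, which must minimize $S/\alpha+\Lambda\alpha$. This gives $\alpha=\sqrt{S/\Lambda}$, and all the measures~\eqref{eq.solution} attain the minimum. They have atoms, while~\eqref{P} and~\eqref{Pbar} have the same value, so~\eqref{P} has no solution.
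\end{proof}

\appendix
\section{Appendix: tails, boundaries and the penalized problem}\label{app}

\begin{proof}[Upper bound in Theorem~\ref{thm.main}(i) for unbounded $K$]
Let $m_i:=\varrho_0(\{2^i\le|x|_\infty<2^{i+1}\})\le C2^{-iq}$. Apply the compact construction to the restriction of $\varrho_0$ to $\{|x|_\infty<2^k\}$, with $0\in\Gamma$; the total mass played no role there. Cover the $i$-th shell, $i\ge k$, by $2^d$ cubes of side $2^{i+1}$ with a vertex at the origin, and apply Lemma~\ref{lem.universal} with $z=0$. Do this for finitely many shells, enough that sending the remaining mass to the origin costs at most $1/L$. All networks contain the origin, so by (R1)
\[
\limsup_{L\to\infty}L^\kappa E(L)\le\Theta\int f^{1-\kappa}\dd x+C\sum_{i\ge k}m_i^{1-\kappa}2^{id\kappa}.
\]
The series converges because $q(1-\kappa)>d\kappa$. Let $k\to\infty$.
\end{proof}

\begin{proof}[Upper bound in Theorem~\ref{thm.main}(iv)]
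We may assume $\int_Kf^{1-\kappa}<\infty$. For small $\delta$ we cover $K$ by finitely many relatively open sets $U_i$ of two kinds. The first are the open cubes of side $\delta+\delta^2$ centered on $\delta\mathbb Z^d$ and contained in $K$. For the second, fix finitely many charts covering $\partial K$, in each of which $K$ is the epigraph of a Lipschitz function $\varphi$. In each chart take the sets
\[
\{(x',\varphi(x')+s):x'\in Q',\ 0\le s<C\delta\},
\]
where $Q'$ runs over open cubes of $\R^{n}$ of side $C\delta$ centered on a grid of mesh $C\delta/2$, and $C$ is a large constant. The multiplicity $m(x)$ of the cover is bounded by some $m_0$ independent of $\delta$. Outside a set $A_\delta\subset K$ with $|A_\delta|\to0$, each point belongs to a single $U_i$, which is of the first kind.

Each $U_i$ is the image of a cube under a volume preserving map with bi-Lipschitz constant independent of $\delta$. Put $\mu_i:=m^{-1}\varrho_0\mres U_i$ and fix $t\in(0,1)$. Proposition~\ref{prop.upper} and (R2) give $(1-t)L$-plans $(\gamma_i,\Sigma_i)$ for the $\mu_i$ with
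\[
\limsup_{L\to\infty}L^\kappa\sum_i\cost(\gamma_i)\le(1-t)^{-\kappa}\Big(\Theta\int_Kf^{1-\kappa}\dd x+C\int_{A_\delta}f^{1-\kappa}\dd x\Big).
\]

It remains to connect the $\Sigma_i$. Let $\varepsilon:=L^{-1/n}$, and let $J$ be the number of pairs with $U_i\cap U_j\ne\emptyset$. The constants below do not depend on $L$ or $D$. For such a pair, the nonzero measure $m_0^{-1}\varrho_0\mres(U_i\cap U_j)$ is below both $\mu_i$ and $\mu_j$. The costs are $O(\varepsilon^p)$, so by Markov's inequality half of this measure lies within $C\varepsilon$ of both $\Sigma_i$ and $\Sigma_j$. Given $D$, for large $L$ some cube of side $D\varepsilon$ contains a mass at least $cD^d\varepsilon^d$ of that half.

Near this cube, $\Sigma_i$ and $\Sigma_j$ are joined by a segment of length at most $2C\varepsilon$, which needs a mass at most $2C\varepsilon/L=2C\varepsilon^d$. If $D$ is large, a fraction at most $t/J$ of the mass just found is enough. We withdraw it from $\mu_i$ by (R3) and feed the segment, at cost $O(\varepsilon^{d+p})=o(L^{-\kappa})$. Since $K$ is connected, so is the intersection graph of the cover, and we obtain an $L$-plan for $\varrho_0$. Let $t\to0$ and $\delta\to0$.
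\end{proof}

\begin{proof}[Proof of~\eqref{eq.rate}]
Put $L_\Lambda:=\mathcal L(\nu_\Lambda)$. As $E$ is positive and nonincreasing and the value of~\eqref{Pbar} tends to zero, $L_\Lambda\to\infty$. Moreover $W_p^p(\varrho_0,\nu_\Lambda)=E(L_\Lambda)$, and $L_\Lambda$ minimizes $E(L)+\Lambda L$. Write $L_\Lambda=z_\Lambda L_\Lambda^*$ with $L_\Lambda^*:=(\beta c/\Lambda)^{1/(1+\beta)}$. Comparison with $L_\Lambda^*$ gives
\[
(1+o(1))z_\Lambda^{-\beta}+\beta z_\Lambda\le1+\beta+o(1).
\]
The function $z^{-\beta}+\beta z$ is coercive on $(0,\infty)$ and has its only minimum at $z=1$. Hence $z_\Lambda\to1$, and both formulas follow.
\end{proof}

\end{document}
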